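# A short proof of the Hilgert–Rilke theorems on dynamical zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert and Rilke proved that a dynamical trace formula implies meromorphic continuation of the dynamical zeta function, and they established such formulas for spin chains. We give short proofs of both results. The continuation follows from one Weierstrass product. The trace formula follows from one translation in Fock space, used twice. We need neither the Atiyah–Bott formula nor nuclear operators on Banach spaces. We also show that one assertion of the original paper, concerning unbounded spins, is false as printed, and we repair it without strengthening its hypothesis.

## 1. Results and background

Write $\mathcal S_r$ for the Schatten class and $\|\cdot\|_r$ for its norm. The nonzero eigenvalues $\lambda_j(T)$ of a compact operator are listed with algebraic multiplicity, and finite lists are padded with zeros. For an integer $N\ge1$ and $T\in\mathcal S_N$, the regularized determinant is

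$$\det\nolimits_N(1-zT)=\prod_jE(z\lambda_j(T)),\qquad E(u)=(1-u)\exp\sum_{n=1}^{N-1}\frac{u^n}{n}.$$

Given complex numbers $Z_n$, put

$$\zeta(z)=\exp\sum_{n\ge1}\frac{Z_n}{n}z^n,\qquad P(z)=\sum_{n=1}^{N-1}\frac{Z_n}{n}z^n .$$

The first theorem consists of Theorem 2.1, Corollary 2.2 and Theorem 2.3 of [HR]. All our references to [HR] are to its arXiv version.

**Theorem A (continuation).** *In each of the following cases, $\zeta$ extends meromorphically to $\mathbb C$ by the stated formula.*

*(i) If $G_k\in\mathcal S_N$, $\sum_{k\ge0}\|G_k^N\|_1<\infty$, and $Z_n=\sum_{k\ge0}(-1)^k\operatorname{tr}G_k^n$ for $n\ge N$, then*

$$\zeta(z)=e^{P(z)}\prod_{k\ge0}\det\nolimits_N(1-zG_k)^{(-1)^{k+1}}.$$

*(ii) If $G,\Lambda\in\mathcal S_N$ and $Z_n=\det(1-\Lambda^n)\operatorname{tr}G^n$ for $n\ge N$, then, with $\lambda_I=\prod_{i\in I}\lambda_i(\Lambda)$,*

$$\begin{aligned}\zeta(z)&=e^{P(z)}\prod_{k\ge0}\det\nolimits_N(1-z\,G\otimes\wedge^k\Lambda)^{(-1)^{k+1}}\\&=e^{P(z)}\lim_{d\to\infty}\prod_{I\subset\{1,\dots,d\}}\det\nolimits_N(1-z\lambda_IG)^{(-1)^{|I|+1}}.\end{aligned}$$

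### Spin chains

Let $(X,\nu)$ be a finite measure space and let $\mathbb A:X^2\to\{0,1\}$ be measurable. Let $\tau$ be the left shift on $X^{\mathbb N}$, and let $\Omega$ be the set of sequences with $\mathbb A(\xi_i,\xi_{i+1})=1$ for all $i$.

Let $H$ be a separable Hilbert space, with inner product linear in the first variable. We absorb the factor $\pi$ of [HR] into this inner product. Let $B$ be an operator on $H$ of spectral radius less than $1$, belonging to $\mathcal S_r$ for some $r<\infty$. Given measurable families $q_x\in\mathbb C$ and $a_x,b_x\in H$, the interaction is

$$A(\xi)=q_{\xi_1}+\sum_{j\ge2}\langle B^{j-2}b_{\xi_j},a_{\xi_1}\rangle .$$

As in [HR], $A$ is assumed to be defined and bounded on $\Omega$. For $\mathbf x\in X^n$, let $\bar{\mathbf x}$ be its periodic extension. The partition function is

$$Z_n=\int_{X^n}\mathbb A(x_1,x_2)\cdots\mathbb A(x_n,x_1)\,e^{A_n(\bar{\mathbf x})}\,d\nu^n(\mathbf x),\qquad A_n=\sum_{k=0}^{n-1}A\circ\tau^k .$$

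The Fock space $\mathcal F$ is the Hilbert space of functions on $H$ with reproducing kernel $k_w(z)=e^{\langle z,w\rangle}$. Put

$$(K_xf)(z)=e^{q_x+\langle z,a_x\rangle}f(Bz+b_x),\qquad K_{\mathbf x}=K_{x_n}\cdots K_{x_1}.$$

The Ruelle–Mayer transfer operator on $L^2(X;\mathcal F)$ is

$$(Mf)(y)=\int_X\mathbb A(x,y)K_xf(x)\,d\nu(x).$$

It need not be bounded. As in [HR], its iterate $M^n$ means the $n$-fold integral

$$(M^nf)(y)=\int_{X^n}\mathbb A(x_1,x_2)\cdots\mathbb A(x_n,y)\,K_{\mathbf x}f(x_1)\,d\nu^n(\mathbf x).\tag{1}$$

Let $S$ be the set of $n\ge1$ with $B^n\in\mathcal S_2$ and $\|B^n\|<1$. It is closed under addition and contains all large integers. Call $n\in S$ *admissible* if $c_n(\mathbf x)=\|K_{\mathbf x}\|_2^2$ is $\nu^n$-integrable. This is the function $c(n;\cdot)$ of [HR, Proposition 5.2]. Lemma 2 below computes it.

**Theorem B (trace formula).** *If $n$ is a sum of two admissible integers, then $n$ is admissible, $M^n$ is trace class, and*

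$$Z_n=\det(1-B^n)\operatorname{tr}M^n.\tag{2}$$

*If $q,a,b$ are bounded, every $n\in S$ is admissible, so (2) holds for all large $n$.*

This contains the theorem on Ising type interactions [HR, Theorem 6.2], and hence its Ising, Potts and vector model cases. There

$$A(\xi)=\beta g(\xi_1)+\beta\sum_{j\ge2}\sum_{i=1}^{\ell}\overline{s_i(\xi_1)}\,t_i(\xi_j)\,\langle B_0^{j-2}v,w\rangle,$$

with $g,s_i,t_i$ bounded. Take $B=B_0^{\oplus\ell}$, $q_x=\beta g(x)$, $a_x=(\bar\beta s_i(x)w)_i$ and $b_x=(t_i(x)v)_i$.

Theorem 5.3 of [HR] asserts that a *single* admissible integer makes $M^n$ trace class, with (2), for *all* large $n$. Its proof tacitly uses the admissibility of all large $n$, and in that case Theorem B gives the conclusion. The printed assertion is false: in §6, $2$ is admissible but every odd iterate of $M$ is unbounded. Nevertheless, the printed hypothesis does yield a trace formula for all large $n$, and hence the continuation.

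**Theorem C.** *Suppose some integer is admissible. Then there are $N$ and $G\in\mathcal S_N$ such that $B\in\mathcal S_N$ and*

$$Z_n=\det(1-B^n)\operatorname{tr}G^n\qquad\text{for all }n\ge N.$$

*For every admissible $n$, the operators $G^n$ and $M^n$ have the same nonzero eigenvalues. In particular, $\zeta$ is meromorphic on $\mathbb C$ and is given by Theorem A(ii) with $\Lambda=B$.*

### Earlier work and what is new

Ruelle [Ru] expressed dynamical zeta functions through Fredholm determinants, using the fixed point formula of Atiyah and Bott [AB]. Mayer [Ma] and Hilgert–Mayer [HM] treated particular spin chains in this way. The general results are due to Hilgert and Rilke [HR]; see also [Ri]. I know of no later proof in this generality.

The proofs of Theorems A and B in §§3–5 make the following replacements.

| In [HR] | Here |
|---|---|
| Tensor product identities for regularized determinants and their finite-rank limits (Propositions 1.4, 1.5) | Regrouping one scalar product |
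| The Atiyah–Bott formula for nuclear operators, eigenfunction growth estimates, Mayer's description of the spectrum, an explicit operator square root, and limits of Fock spaces over finite-dimensional subspaces (§§3–4) | Identity (5), applied to $K^*K$ and to $K$ |
| Multiple series estimates for traces of iterates (Lemmas 1.6, 1.7) | The Hilbert–Schmidt inner product |
| Explicit iterates and a triple sum (Proposition 5.2, Theorem 5.3) | The one-step recursion (8) |

For A(i), our argument is a shortened form of the original. The main simplification is the second row. The counterexample and Theorem C are new, and they are not needed for Theorems A and B.

The individual devices have precedents. Moving a fixed point to the origin by a unitary is familiar for weighted composition operators [BN, Le, Fa]. Reading a fixed point trace off the monomials is folklore. The map $\xi\mapsto p(\xi)$ of §5 is used in [Ma, HM] to construct the transfer operator.

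## 2. Standard facts

We use no result of [HR]. Besides elementary operator theory, we use three textbook facts. See [Si] for the first two.

**(F1)** For compact $T$, the eigenvalues of $T^n$ are the $\lambda_j(T)^n$. Weyl's inequality says $\sum_j|\lambda_j(T)|^r\le\|T\|_r^r$. For $T\in\mathcal S_1$, Lidskii's theorem says $\operatorname{tr}T=\sum_j\lambda_j(T)$, and

$$\det(1+tT)=\sum_kt^k\operatorname{tr}\wedge^kT=\prod_j(1+t\lambda_j(T)).$$

**(F2)** A kernel $T\in L^2(X^2;\mathcal S_2(\mathcal F))$ defines a Hilbert–Schmidt operator on $L^2(X;\mathcal F)$ with the same norm. After choosing a basis of $\mathcal F$, this is the usual statement for scalar kernels. Polarization gives

$$\operatorname{tr}(TT')=\iint\operatorname{tr}\big(T(x,y)T'(y,x)\big)\,d\nu(x)\,d\nu(y).$$

**(F3)** In any orthonormal coordinates on $H$, the monomials $z^\alpha/\sqrt{\alpha!}$ form an orthonormal basis of $\mathcal F$. The closed span $\mathcal F_k$ of those of degree $k$ is, up to scaling the norm, the $k$-th symmetric tensor power of the dual of $H$.

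## 3. Proof of Theorem A

**Lemma 1.** *Let $\sum_i|w_i|^N<\infty$ and $\varepsilon_i=\pm1$. Then $\prod_iE(zw_i)^{-\varepsilon_i}$ converges, independently of order and grouping, to a meromorphic function on $\mathbb C$. Near $0$ it equals*

$$\exp\sum_{n\ge N}\frac{z^n}{n}\sum_i\varepsilon_iw_i^n .$$

*Proof.* For $|u|\le\frac12$ we have $E(u)=\exp(-\sum_{n\ge N}u^n/n)$ and $\sum_{n\ge N}|u|^n/n\le2|u|^N$. On a disc $|z|\le R$, all but finitely many $i$ satisfy $|zw_i|\le\frac12$. Their product is therefore the exponential of an absolutely and uniformly convergent double series. The finitely many other factors are meromorphic, and for small $R$ there are none. ∎

With (F1), the lemma has the following consequence for $T\in\mathcal S_N$ and $w\in\ell^N$:

$$\operatorname{tr}T^n=\sum_iw_i^n\ \text{ for all }n\ge N\quad\Longrightarrow\quad\det\nolimits_N(1-zT)=\prod_iE(zw_i).\tag{3}$$

For A(i), apply the lemma to the numbers $\lambda_j(G_k)$ with signs $(-1)^k$. By (F1), $\sum_j|\lambda_j(G_k)|^N\le\|G_k^N\|_1$, and the signed power sums are the $Z_n$. Group the factors by $k$.

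For A(ii), apply it to the numbers $\lambda_I\lambda_j(G)$ with signs $(-1)^{|I|}$, where $I$ runs over the finite subsets of $\mathbb N$. This is allowed because

$$\sum_I|\lambda_I|^N=\prod_i\big(1+|\lambda_i(\Lambda)|^N\big)<\infty,\qquad\sum_I(-1)^{|I|}\lambda_I^n=\det(1-\Lambda^n).$$

Grouping by $I$ gives the second formula. Grouping by $k=|I|$ gives the first, by (3) and the identity

$$\operatorname{tr}(G\otimes\wedge^k\Lambda)^n=\operatorname{tr}G^n\sum_{|I|=k}\lambda_I^n.\qquad∎$$

## 4. One operator on Fock space

For $q\in\mathbb C$, $a,b\in H$ and a bounded operator $L$ on $H$, let $K=[q,a,b,L]$ act on all functions $H\to\mathbb C$ by

$$(Kf)(z)=e^{q+\langle z,a\rangle}f(Lz+b).$$

Substitution gives

$$[q,a,b,L]\,[q',a',b',L']=[\,q+q'+\langle b,a'\rangle,\ a+L^*a',\ L'b+b',\ L'L\,].\tag{4}$$

We also have

$$(Kk_w)(z)=\exp\big(q+\langle z,a\rangle+\langle b,w\rangle+\langle Lz,w\rangle\big).$$

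So $K$ preserves the dense subspace $\mathcal D=\operatorname{span}\{k_w\}$ of $\mathcal F$, and its adjoint on $\mathcal D$ is $K^\dagger=[\bar q,b,a,L^*]$. Convergence in $\mathcal F$ implies pointwise convergence. Hence, if $K$ is bounded on a dense subspace of $\mathcal F$, its continuous extension is given by the same formula.

The Weyl translation $W_p=[-\frac12\|p\|^2,-p,p,1]$ satisfies $W_p^\dagger=W_{-p}=W_p^{-1}$, so it is unitary. If $Lp+b=p$, then (4) gives

$$W_p\,[q,a,b,L]\,W_p^{-1}=e^{q+\langle p,a\rangle}\,[\,0,\ a-p+L^*p,\ 0,\ L\,].\tag{5}$$

**Lemma 2.** *Let $K=[q,a,b,L]$ with $\|L\|<1$.*

*(a) If $L\in\mathcal S_2$, then $K\in\mathcal S_2(\mathcal F)$ and $\|K\|_2^2=\kappa/\det(1-LL^*)$, where*

$$\kappa=\exp\big(2\operatorname{Re}q+\|a\|^2+\langle(1-LL^*)^{-1}u,u\rangle\big),\qquad u=La+b.$$

*(b) If $L\in\mathcal S_1$, then $K\in\mathcal S_1(\mathcal F)$. With $p$ the unique fixed point of $z\mapsto Lz+b$,*

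$$\operatorname{tr}K=\frac{e^{q+\langle p,a\rangle}}{\det(1-L)}.$$

*Proof.* By (4), $K^\dagger K=[2\operatorname{Re}q+\|a\|^2,u,u,LL^*]$. Apply (5) to this operator at its fixed point $v=(1-LL^*)^{-1}u$. The second entry $u-v+LL^*v$ vanishes, so

$$W_vK^\dagger KW_v^{-1}f=\kappa\,f\circ LL^*.$$

Choose orthonormal coordinates in which $LL^*=\operatorname{diag}(s_i^2)$. The operator on the right is then diagonal in the monomials, with eigenvalues $\kappa s^{2\alpha}\le\kappa$. Thus $\|Kf\|^2=\langle K^\dagger Kf,f\rangle\le\kappa\|f\|^2$ on $\mathcal D$. So $K$ is bounded, $K^*=K^\dagger$, and

$$\|K\|_r^r=\kappa^{r/2}\sum_\alpha s^{r\alpha}=\kappa^{r/2}\prod_i(1-s_i^r)^{-1}.$$

Taking $r=2$ proves (a). Taking $r=1$ proves the first claim of (b).

Now apply (5) to $K$ itself. It remains to find the trace of an operator $f\mapsto e^{\langle z,a'\rangle}f(Lz)$. This sends $f\in\mathcal F_k$ to $f\circ L$ plus terms of higher degree. Its trace is therefore $\sum_kh_k(L)$, where $h_k(L)$ is the trace of $f\mapsto f\circ L$ on $\mathcal F_k$. We conclude by putting $t=1$ in the classical identity

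$$\sum_{k\ge0}h_k(L)t^k=\frac1{\det(1-tL)}\qquad(|t|\le1).\tag{6}$$

For completeness, here is its proof. If $L$ has finite rank, choose orthonormal coordinates making it triangular, with diagonal $(\lambda_i)$. The coefficient of $z^\alpha$ in $(Lz)^\alpha$ is $\lambda^\alpha$, so (6) is a product of geometric series. The coefficient of $t^k$ on each side is continuous in the trace norm of $L$: on the left it is the trace of a symmetric tensor power, and on the right it is a polynomial in the $\operatorname{tr}\wedge^jL$. Hence the coefficients agree for all $L\in\mathcal S_1$. Finally, the right side is holomorphic near $|t|\le1$, since $\|L\|<1$. ∎

## 5. Proof of Theorem B

**Admissibility.** By (4), $K_{\mathbf x}$ has the form $[q,a,b,B^n]$. If the data are bounded, its first three entries are bounded on $X^n$. Lemma 2(a) then shows that $c_n$ is bounded for every $n\in S$. For general data, $c_{k+l}(\mathbf x,\mathbf y)\le c_k(\mathbf x)c_l(\mathbf y)$, so sums of admissible integers are admissible.

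**Reduction to a single word.** Let $k$ be admissible. The map $\mathbf x\mapsto K_{\mathbf x}$ into the separable space $\mathcal S_2(\mathcal F)$ is measurable, because all $\langle K_{\mathbf x}k_w,k_z\rangle$ are. By (1), $M^k$ has the kernel

$$M^k(y,x_1)=\int_{X^{k-1}}\mathbb A(x_1,x_2)\cdots\mathbb A(x_k,y)\,K_{\mathbf x}\,d\nu(x_2)\cdots d\nu(x_k).$$

Cauchy–Schwarz and (F2) give

$$\|M^k\|_2^2\le\nu(X)^k\int_{X^k}c_k\,d\nu^k<\infty.\tag{7}$$

Let $n=k+l$ with $k,l$ admissible. Since $\sqrt{c_k(\mathbf x)c_l(\mathbf y)}$ is integrable, Fubini's theorem gives $M^n=M^lM^k$. Thus $M^n$ is trace class, and (F2) gives

$$\operatorname{tr}M^n=\int_{X^n}\mathbb A(x_1,x_2)\cdots\mathbb A(x_n,x_1)\,\operatorname{tr}K_{\mathbf x}\,d\nu^n(\mathbf x).$$

**The trace of a word.** For periodic $\xi$, put $p(\xi)=\sum_{j\ge1}B^{j-1}b_{\xi_j}$. The series converges because $B$ has spectral radius less than $1$. We have

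$$p(\xi)=Bp(\tau\xi)+b_{\xi_1},\qquad A(\xi)=q_{\xi_1}+\langle p(\tau\xi),a_{\xi_1}\rangle.$$

In other words, for every function $f$,

$$(K_{\xi_1}f)(p(\tau\xi))=e^{A(\xi)}f(p(\xi)).\tag{8}$$

Take $\xi=\bar{\mathbf x}$ and iterate $n$ times. Since $\tau^n\xi=\xi$, we get

$$(K_{\mathbf x}f)(p(\xi))=e^{A_n(\xi)}f(p(\xi)).$$

So $p(\xi)$ is the fixed point of the affine map of $K_{\mathbf x}$, and the weight there is $e^{A_n(\xi)}$. The linear part $B^n=B^kB^l$ is trace class and has norm less than $1$. By Lemma 2(b),

$$\operatorname{tr}K_{\mathbf x}=\frac{e^{A_n(\bar{\mathbf x})}}{\det(1-B^n)}.$$

Substituting this into the formula for $\operatorname{tr}M^n$ proves (2). ∎

## 6. When only one admissible integer is given

### A counterexample to the printed form of [HR, Theorem 5.3]

Let $X=\mathbb Z$ and $\nu(\{x\})=(2x-1)^{-2}$. Let $\mathbb A(x,y)=1$ exactly when $x+y=1$. Take

$$H=\mathbb C,\qquad B=0,\qquad q_x=-x^2,\qquad a_x=x,\qquad b_x=1-x.$$

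On $\Omega$ we have $A(\xi)=-\xi_1^2+(1-\xi_2)\xi_1=0$, so $A$ is bounded and continuous. Here $K_xf=e^{-x^2}f(1-x)\,k_x$. Using $\|k_x\|^2=e^{x^2}$, we find

$$\|K_x\|=e^{1/2-x},\qquad c_2(x,y)=e^{1-(x+y)^2},\qquad K_xK_{1-x}K_x=K_x.$$

Thus $c_2\le e$, and $2$ is admissible.

Now let $n$ be odd and let $f$ be supported at the single spin $x$. Then $(M^nf)(1-x)=\nu(\{x\})^nK_xf(x)$. Since $x$ and $1-x$ have equal mass,

$$\|M^n\|\ge(2x-1)^{-2n}e^{1/2-x}\longrightarrow\infty\qquad(x\to-\infty).$$

So no odd iterate is bounded.

The displayed definition of $c(n;\cdot)$ in [HR] has $B^n(a+b)$ where the Hilbert–Schmidt norm has $B^na+b$. In this example that misprint only decreases $c_2$, so the counterexample applies under either reading.

### Proof of Theorem C

Let $m$ be admissible. Choose $N>2m$ so that $B\in\mathcal S_N$ and every $n\ge N$ lies in $S+S$. This choice depends only on $m$ and $B$.

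**Bounded data.** By §5, the operators $M^n$, $n\in S$, are Hilbert–Schmidt and satisfy $M^kM^l=M^{k+l}$.

For a compact operator $T$, let $V(T)$ be the algebraic span of its generalized eigenvectors with nonzero eigenvalue. Then $T$ is bijective on $V(T)$, and $V(T^k)=V(T)$. Since $(M^n)^k=(M^k)^n$, the space $V=V(M^n)$ is the same for all $n\in S$.

Put $U=M^{N+1}(M^N)^{-1}$ on $V$. For $n\in S$ we have, on $V$,

$$U^n=M^{Nn+n}(M^{Nn})^{-1}=M^n.$$

The space $V$ is a direct sum of finite-dimensional generalized eigenspaces of $M^N$, and $U$ preserves each of them. Let $\mu_j$ be the eigenvalues of $U$ on these spaces, in order of decreasing modulus. Then the eigenvalues of $M^n$ are the $\mu_j^n$, for every $n\in S$. Theorem B, (F1) and (7) give

$$Z_n=\det(1-B^n)\sum_j\mu_j^n\quad(n\ge N),\qquad j\,|\mu_j|^{2m}\le C:=\nu(X)^m\int c_m\,d\nu^m.\tag{9}$$

**General data.** Apply (9) to the chain restricted to

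$$X_R=\{x:|q_x|+\|a_x\|+\|b_x\|\le R\},\qquad R\in\mathbb N.$$

This gives numbers $\mu_j(R)$ with $|\mu_j(R)|\le(C/j)^{1/(2m)}$, where $C$ is the constant of the full chain. By a diagonal argument, each $\mu_j(R)$ converges to some $\mu_j$ along a common subsequence $R\to\infty$.

For $n\ge N>2m$, dominated convergence gives $\sum_j\mu_j(R)^n\to\sum_j\mu_j^n$. The restricted partition functions tend to $Z_n$, because $A$ is bounded on $\Omega$ and $\nu$ is finite. Hence (9) holds for the full chain, and we take $G=\operatorname{diag}(\mu_j)\in\mathcal S_N$.

Finally, let $n$ be admissible and $k\ge N$. Since $\det(1-B^{nk})\ne0$, comparing (2) with (9) gives $\operatorname{tr}(M^n)^k=\sum_j(\mu_j^n)^k$. By (3),

$$\det\nolimits_N(1-zM^n)=\det\nolimits_N(1-zG^n).$$

Comparing zeros shows that $M^n$ and $G^n$ have the same nonzero eigenvalues, with multiplicities. ∎
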